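\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Hi}{\mathcal H}
\newcommand{\G}{\mathcal G}
\newcommand{\J}{\mathcal J}
\newcommand{\Pp}{\mathscr P}
\newcommand{\one}{\mathbf 1}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\slim}{s-lim}

\title{Three quasi-particles with short-range interactions:\\ a short proof of asymptotic completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Soffer and Wu on asymptotic completeness for three particles with general dispersion relations, using a subset of their hypotheses. A single Neumann series shows that the interaction decays in every direction of configuration space. What remains is a transport equation.
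\end{abstract}

\tableofcontents

\section{Introduction}
This note concerns the large-time behavior of the solutions of
\begin{equation}
i\partial_t\psi=H\psi,\qquad \psi(0)=\psi_0\in L^2(\R^9),\qquad H=H_0+V.
\end{equation}
The notation is as follows.
\begin{itemize}
\item Particle $j\in\{1,2,3\}$ has position $x_j\in\R^3$ and quasi-momentum $P_j=-i\nabla_{x_j}$.
\item The kinetic energy is $H_0=\sum_j\omega_j(P_j)$, and $v_j=\nabla\omega_j$ is the group velocity.
\item The interaction is $V=\sum_{j<k}V_{jk}(x_j-x_k)$, with $V_{jk}$ real and $V_{kj}(\xi)=V_{jk}(-\xi)$.
\end{itemize}
The model cases are $\omega_j(p)=p^2$ and $\omega_j(p)=\sqrt{m_j^2+p^2}$.

For quadratic $\omega_j$, three-body completeness goes back to Faddeev \cite{F}; see also Ginibre and Moulin \cite{GM} and Enss \cite{E2}. The $N$-body problem was solved in \cite{SS,Gr,D}. For other dispersion relations there are Mourre estimates \cite{Ge} and completeness results for particular models \cite{GL,Z,BS}. Soffer and Wu \cite{SW} treated a general class of three quasi-particles, assuming estimates on the subsystems. We know of no other proof of their theorem.

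The proof below has two steps. Once the bound pairs are subtracted from the solution, the interaction term satisfies a convolution equation in time whose kernel is small in three norms at once. Hence the interaction is the sum of a term that is square integrable in time and a term that decays like $|x|^{-3/4}$. In the second step a change of momentum variables turns each channel into a transport equation with such a source. We need no propagation observables and no iteration of decay rates. Forward/backward estimates are required only for flows generated by functions of the momentum.

Several ideas are borrowed. That successive collisions of different pairs gain decay is the basis of Faddeev's method, and the proof of Lemma \ref{disp}(b) follows Iorio and O'Carroll \cite{IO}. Forward/backward decompositions are due to Enss \cite{E1} and Mourre \cite{M}, and to Simon \cite{Si} for general dispersion. Using the energy as a momentum coordinate is classical, as in Agmon \cite{A}. From \cite{SW} we take the operators $J_l(t)$, the use of Duhamel's formula in both time directions, the use of the spectator when one particle is at rest, and the aim of a decay exponent above $1/2$. The same exponent is critical in the stationary theory \cite{PY}. The main new ingredient is the argument of Section \ref{sec5}.

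\subsection{Problems}
The operator $H$ commutes with $Q=P_1+P_2+P_3$, so it is a direct integral of operators $H(Q)$ on $L^2(\R^6)$. Let $P_{sc}$ be the direct integral of their continuous spectral projections. The vectors in $\Ran P_{sc}$ are the \emph{scattering states}. Asymptotic completeness asserts that each of them evolves into a sum of a free wave and of waves in which one pair is bound. Limits in $t$ are taken as $t\to+\infty$ unless stated otherwise.

\subsection{Preliminaries, assumptions and results}
For $\{j,k,l\}=\{1,2,3\}$ let $a=a_l=(jk)(l)$. We call $a$ a pair. It is unordered, so statements about $a$ are meant for both orders of $j,k$. Put
\[
x^a=x_j-x_k,\quad \rho_a=\jb{x^a}^{-2},\quad V_a=V_{jk}(x^a),\quad W_a=V-V_a,\quad H_a=H_0+V_a,
\]
where $\jb x=(1+|x|^2)^{1/2}$. At pair momentum $\eta=P_j+P_k$, the pair Hamiltonian is
\[
H^a(\eta)=\omega_j(\eta-P_\xi)+\omega_k(P_\xi)+V_{jk}(-\xi)\quad\text{on }L^2(\R^3_\xi).
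\]

\begin{assumption}\label{A1}
We have $|V_{jk}(\xi)|\lesssim\jb\xi^{-4}$. Each $\omega_j$ is real, belongs to $W^{4,\infty}_{loc}(\R^3)$, tends to $+\infty$ at infinity, and has a finite set $\mathscr C_j$ of critical points.
\end{assumption}

Let $F(\lambda>r)\in[0,1]$ denote a smooth function of $\lambda/r$ that is $0$ for $\lambda\le r/2$ and $1$ for $\lambda\ge r$. Let $F(\lambda\le r)=1-F(\lambda>r)$. For $\alpha>0$ and $t\ge1$ set
\begin{align*}
F_j(t)&=F(|x_j|\le t^\alpha)\,F(|P_j|\le t^{\alpha/2})\prod_{c\in\mathscr C_j}F(|P_j-c|>t^{-\alpha/2}),\\
J_j(t)&=e^{-it\omega_j(P_j)}F_j(t)e^{it\omega_j(P_j)}.
\end{align*}

\begin{assumption}\label{A2}
For each $j$ there is $\alpha>0$ such that, for $l\ne j$,
\[
\int_1^\infty\|F_j(t)e^{it\omega_j(P_j)}\jb{x_j-x_l}^{-5}\|\,dt<\infty .
\]
\end{assumption}

\begin{assumption}\label{A3}
For each $a$ there are finitely many families $P_{a,d}(\eta)$, $\eta\in\R^3$, of nonzero, mutually orthogonal projections onto eigenfunctions of $H^a(\eta)$. Their eigenvalues satisfy $\lambda_{a,d}(\eta)<\min_q(\omega_j(\eta-q)+\omega_k(q))$. For almost every $\eta$ their ranges span all the eigenfunctions. Uniformly in $\eta$,
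\[
\|\jb\xi^4P_{a,d}(\eta)\|+\sum_{|\beta|\le2}\|\partial_\eta^\beta P_{a,d}(\eta)\|\lesssim1 .
\]
\end{assumption}
We write $\Pi_{a,d}$ for the corresponding three-body projection, and $\Pi_a=\sum_d\Pi_{a,d}$.

\begin{assumption}\label{A4}
For each $E>0$, uniformly in $\eta$ and $t$,
\[
\|\jb\xi^2e^{itH^a(\eta)}F(H^a(\eta)\le E)\jb\xi^{-2}\|\lesssim_E\jb t^2,\qquad
\|v_j(\eta-P_\xi)F(H^a(\eta)\le E)\|\lesssim_E1 .
\]
\end{assumption}

In Section \ref{sec3} we deduce from Assumptions \ref{A1} and \ref{A2} the existence of
\[
\Omega_a=\slim e^{itH}e^{-itH_a},\qquad \Omega^a=\slim e^{itH_a}e^{-itH_0},\qquad \Omega_0=\slim e^{itH}e^{-itH_0}=\Omega_a\Omega^a .
\]

\begin{assumption}\label{A5}
For almost every $Q$ there is a finite set $\tau=\tau(Q)$ of \emph{thresholds}. It contains the critical values of
\[
E_{a,d}(p_l)=\lambda_{a,d}(Q-p_l)+\omega_l(p_l).
\]
It also contains the values of $\sum_j\omega_j(p_j)$ at those points of $\{\sum_j p_j=Q\}$ where $v_1=v_2=v_3$ or two of the $v_j$ vanish. The following hold in the fiber over $Q$, for every pair $a$.

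\emph{(a)} For every $f\in C_c^\infty(\R\setminus\tau)$,
\begin{align}
\|\rho_ae^{itH_a}(1-\Pi_a)f(H_a)\rho_a\|&\lesssim\jb t^{-3/2},\label{decay}\\
\|\rho_ae^{-itH_0}f(H_0)\phi\|_{L^2_{t,x}}&\lesssim\|\phi\|,\label{smooth}\\
\|\rho_a\Omega^a\one(|v_j-v_k|\le\delta)f(H_0)\|&\lesssim\delta^{3/2}\qquad(0<\delta\le\tfrac12).\label{slow}
\end{align}

\emph{(b)} For every compact $\J\subset\R\setminus\tau$ there are $f,\tilde f\in C_c^\infty(\R\setminus\tau)$, equal to $1$ near $\J$ and independent of $a$, such that
\begin{equation}\label{cutoffs}
\rho_a^{-1}f(H_a)(1-\tilde f(H_0))\quad\text{and}\quad\Big(\sum_{b\ne a}\rho_b\Big)^{-1}(1-f(H_a))\one_\J(H)\quad\text{are bounded.}
\end{equation}
\end{assumption}

\begin{remark}
These assumptions are contained in the twelve of \cite{SW}, as follows.
\begin{center}
\begin{tabular}{l|l}
Here & In \cite{SW}\\ \hline
\ref{A1} & 1.1 (where the exponent is $5$), 1.2, 1.4(a)\\
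\ref{A2} & 1.3\\
\ref{A3} & 1.5--1.7 and the eigenfunction bound in 1.10\\
\ref{A4} & part of 1.4(b)\\
\ref{A5}(a) & 1.8, with its first bound restricted to $\Ran\Omega^a$\\
\ref{A5}(b) & two of the four bounds in 1.12
\end{tabular}
\end{center}
For $\tau(Q)$ take the threshold set of \cite{SW}. Its finiteness is part of the hypotheses there, since the cutoffs $\bar F_\tau$ in their Assumption 1.12 are finite products over it. In the same way, their Assumption 1.6 is formulated for the branches $P_{a,d}$. Their bounds concern decomposable operators on $L^2(\R^9)$, so they hold in almost every fiber. A general $f$ in \eqref{decay} is obtained from their cutoffs by convolution in $t$. In (b) take $f=\bar F_\tau(\cdot,c)$ and $\tilde f=\bar F_\tau(\cdot,c/10)$, with $c$ so small that $\bar F_\tau(\cdot,10c)=1$ near $\J$. We use none of the four dynamical estimates in their Assumption 1.10, and none of their lemmas.
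\end{remark}

Assumptions \ref{A1}--\ref{A5} are in force from now on. We consider three kinds of waves:
\begin{itemize}
\item $e^{-itH_0}\phi$, in which all particles are called \emph{free};
\item $e^{-itH_{a_l}}\Pi_{a_l}\phi$, in which only particle $l$ is free;
\item $e^{-itH}(1-P_{sc})\phi$, in which no particle is free.
\end{itemize}

\begin{proposition}\label{channels}
The operators $\Omega_a$ and $\Omega^a$ exist, and $\Ran\Omega^a=\Ran(1-\Pi_a)$. Let $w(t)$ be one of the waves above. If particle $l$ is free in it, then $J_l(t)w(t)-w(t)\to0$ and $J_l(t)^*w(t)-w(t)\to0$. Otherwise $J_l(t)w(t)\to0$.
\end{proposition}

\begin{proposition}\label{core}
A scattering state that is orthogonal to $\Ran\Omega_a$ for all three pairs is zero.
\end{proposition}

The main theorem is stated in terms of the following limits, where $a=(jk)(l)$:
\begin{equation}\label{limits}
\begin{aligned}
\Omega_a^*&=\slim e^{itH_a}J_l(t)e^{-itH},&
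\Omega^{a,*}&=\slim e^{itH_0}J_j(t)e^{-itH_a},\\
\Pp_j^{\,l}&=\slim e^{itH_a}J_j(t)e^{-itH_a},&
P_{bs}(H_a)&=\slim e^{itH_a}(1-J_j(t))e^{-itH_a},\\
P_\mu&=\slim e^{itH}\textstyle\prod_l(1-J_l(t))e^{-itH}.
\end{aligned}
\end{equation}

\begin{theorem}[{\cite[Theorem 1.4]{SW}}]\label{main}
The limits \eqref{limits} exist, and $P_\mu=1-P_{sc}$. For every $\psi_0=P_{sc}\psi_0$,
\[
\Big\|e^{-itH}\psi_0-e^{-itH_0}\psi_{a_0,+}-\sum_{l=1}^3e^{-itH_{a_l}}\psi_{a_l,+}\Big\|\to0,
\]
where
\begin{align*}
\psi_{a_0,+}&=\Omega^{a_1,*}\Omega_{a_1}^*\psi_0+\Omega^{a_2,*}(1-\Pp_1^2)\Omega_{a_2}^*\psi_0+\Omega^{a_3,*}(1-\Pp_1^3)(1-\Pp_2^3)\Omega_{a_3}^*\psi_0,\\
\psi_{a_1,+}&=P_{bs}(H_{a_1})\Omega_{a_1}^*\psi_0,\\
\psi_{a_2,+}&=P_{bs}(H_{a_2})(1-\Pp_1^2)\Omega_{a_2}^*\psi_0,\\
\psi_{a_3,+}&=P_{bs}(H_{a_3})(1-\Pp_1^3)(1-\Pp_2^3)\Omega_{a_3}^*\psi_0 .
\end{align*}
\end{theorem}

\begin{proof}
Consider the five closed subspaces $\Ran\Omega_0$, $\Ran\Omega_{a_l}\Pi_{a_l}$ and $\Ran(1-P_{sc})$. For any two of them, some particle $l$ is free in the waves $w$ of one and not in the waves $w'$ of the other. Then $(w,w')=(w,J_lw')+o(1)\to0$, so the subspaces are orthogonal. Since $\Ran\Omega_a=\Ran\Omega_0+\Ran\Omega_a\Pi_a$, they span $L^2(\R^9)$ by Proposition \ref{core}. Thus every $\psi_0$ has the form
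\[
\psi_0=\Omega_0\phi_0+\sum_l\Omega_{a_l}\phi_l+(1-P_{sc})\psi_0,\qquad\phi_l=\Pi_{a_l}\phi_l,
\]
and $e^{-itH}\psi_0$ is asymptotic to the sum of the five corresponding waves.

Apply Proposition \ref{channels} to each wave. This gives $\Omega_{a_l}^*\psi_0=\Omega^{a_l}\phi_0+\phi_l$ and $P_\mu=1-P_{sc}$. Applying it to the decomposition $\Ran\Omega^a\oplus\Ran\Pi_a$ gives
\[
\Omega^{a,*}\Omega^a=1,\qquad\Omega^{a,*}\Pi_a=0,\qquad 1-\Pp_j^{\,l}=P_{bs}(H_a)=\Pi_a .
\]
The formulas of the theorem therefore reduce to $\psi_{a_0,+}=\phi_0$ and $\psi_{a_l,+}=\phi_l$.
\end{proof}

\section{Basic dynamics}
\subsection{Configuration space}
Fix $Q$ as in Assumption \ref{A5}, and drop it from the notation. The fiber is $\Hi=L^2(\R^6)$. Given a pair $a$, we use the coordinates $x=(\xi,y)=(x_k-x_j,x_l-x_j)$. The dual variables are $p=(q,p_l)$, where $q=p_k$, $\eta=Q-p_l$ and $p_j=\eta-q$. Then
\[
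H_0=h(p)=\sum_j\omega_j(p_j),\qquad\nabla h=(v_k-v_j,\,v_l-v_j).
\]
Adding constants to the $\omega_j$, we arrange that $\omega_j\ge1+\|V_a\|_\infty$ for all $j$ and $a$.

Let $\Hi_\sigma=\jb x^{-\sigma}\Hi$, and let $\|A\|_*$ be the sum of the norms of $A$ on $\Hi$ and on $\Hi_{3/4}$. Call a bounded operator $A$ \emph{quasi-local} if $[x,A]$ is bounded. Equivalently, $\|e^{-i\kappa\cdot x}Ae^{i\kappa\cdot x}-A\|\lesssim|\kappa|$. Such operators form an algebra, which contains the bounded functions of $x$ and the bounded Lipschitz functions of $p$. For $a\ne b$ we have $\jb x\lesssim\jb{x^a}\jb{x^b}$. Commuting $x^b$ through $A$ therefore gives
\begin{equation}\label{gain}
\rho_aA\rho_b:\Hi\to\Hi_1\qquad\text{if $A$ is quasi-local and $a\ne b$.}
\end{equation}

\subsection{Bound pairs}
\begin{lemma}\label{bound}
The projections $\Pi_{a,d}$ are quasi-local, and $E_{a,d}\in W^{2,\infty}_{loc}$. For $b\ne a$, the operators $\Pi_{a,d}\rho_b:\Hi\to\Hi_2$ and $\rho_a^{-1}[W_a,\Pi_a]:\Hi\to\Hi_1$ are bounded.
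\end{lemma}
\begin{proof}
The coordinate $y$ acts as differentiation in $\eta$. So $\Pi_{a,d}$ has bounded first and second commutators with $x^b$, for both $b\ne a$. Hence it is quasi-local and $\rho_b^{-1}\Pi_{a,d}\rho_b$ is bounded. Also $\rho_a^{-2}\Pi_{a,d}$ is bounded. The mapping properties now follow from
\[
\jb x^2\lesssim\rho_a^{-1}+\rho_b^{-1},\qquad\jb x\rho_a^{-1}\le\jb x^2+\rho_a^{-2},\qquad\jb x\rho_a^{-1}|V_b|\lesssim\rho_a^{-2}.
\]
Finally, $\lambda_{a,d}=(H^a(\eta)\phi,P_{a,d}\phi)/(\phi,P_{a,d}\phi)$ locally in $\eta$, for a suitable $\phi$ with $\hat\phi\in C_c^\infty$.
\end{proof}

\subsection{Finite propagation speed}
The next lemma is a routine commutator estimate when $|\nabla\omega_j|\lesssim\omega_j$. Some care is needed only because no such growth condition is assumed.

\begin{lemma}\label{speed}
Let $f\in C_c^\infty(\R)$, and let $|m(E)|+E^2|m'(E)|\le1$ for $E\ge1$. Then $e^{isH_a}f(H_a)$ and $f(H_a)m(H_0)$ are quasi-local, locally uniformly in $s$ and uniformly in $m$.
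\end{lemma}
\begin{proof}
By symmetry in $j,k$ it suffices to treat the shifts $h_\kappa(p)=h(p_j+\kappa,p_k,p_l-\kappa)$ with $|\kappa|\le1$. Let $\Delta=h_\kappa^{-1}-h^{-1}$ and $P=\one(H_a\le E)$, with $E$ large. We claim that
\begin{equation}\label{shift}
\|\Delta hP\|\lesssim|\kappa| .
\end{equation}
On $\Ran P$ the momentum $p_l$ is bounded. Let $\phi=P\phi$ be a unit vector, let $G$ be the Fourier transform of $V_a\phi=H_a\phi-H_0\phi$, and let $\mu=(1+|v_j|+|v_k|)/h$. Assumptions \ref{A4} and \ref{A1} give $\|\mu G\|+\|\nabla_qG\|\lesssim1$. Put
\[
p^\theta=(p_j+\theta\kappa,\,p_k-\theta\kappa,\,p_l),\qquad D(p)=|\kappa|\int_0^1\mu(p^\theta)\,d\theta .
\]
If $D\le1$, then $h(p^\theta)$ is comparable to $h(p)$, and so $|h_\kappa-h|\lesssim Dh$. Thus $|\Delta|\lesssim\min(D,1)$ everywhere. Comparing $G(p)$ with $G(p^\theta)$, we get
\[
|\Delta G|(p)\lesssim|\kappa|\int_0^1(\mu|G|+|\nabla_qG|)(p^\theta)\,d\theta .
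\]
Hence $\|\Delta V_aP\|\lesssim|\kappa|$. On $\{h\le2E\}$ we have $|\Delta h|\lesssim|\kappa|$. On $\{h>2E\}$ write $\Delta hP=h^{-1}(\Delta hP)H_aP-\Delta V_aP$. There the first term has norm at most $\frac12\|\Delta hP\|<\infty$. This proves \eqref{shift}.

Let $R=H_a^{-1}$ and $R_\kappa=(h_\kappa+V_a)^{-1}$. Since $R_\kappa-R=(1-R_\kappa V_a)\Delta hR$, we have $\|(R_\kappa-R)P\|\lesssim|\kappa|$. Write $e^{isH_a}f(H_a)=f_1(R)f_2(R)$, with $f_i\in C_c^\infty$ and $f_i(R)=f_i(R)P$. The Fourier and Duhamel formulas give $\|(f_1(R_\kappa)-f_1(R))f_2(R)\|\lesssim|\kappa|$. Shifting by $-\kappa$ and taking adjoints gives the same bound for $f_1(R_\kappa)(f_2(R_\kappa)-f_2(R))$. The sum of the two bounds is the first assertion. The second follows from the first, from \eqref{shift}, and from $|m(h_\kappa)-m(h)|\le|\Delta h|$.
\end{proof}

\section{Existence of channel wave operators and channel projections}\label{sec3}
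We first note that Assumption \ref{A2} implies
\begin{equation}\label{Linf}
k_\varphi(t):=\|e^{it\omega_j(P)}\check\varphi\|_{L^\infty(\R^3)}\in L^1(\R)\qquad\text{for }\varphi\in C_c^\infty(\R^3\setminus\mathscr C_j).
\end{equation}
Indeed, fix $x_l$ and apply the operator in that assumption to $\jb{x_j-x_l}^5\check\varphi(x_j-x_l)$. For large $t$ the momentum cutoffs are $1$ on $\supp\varphi$, and the space cutoff is $1$ on the unit ball. So one integrable function of $t$ bounds the $L^2$ norms of $e^{it\omega_j}\check\varphi$ on all unit balls. The Fourier support is fixed and compact, so the supremum obeys the same bound. Complex conjugation handles $t<0$.

\begin{proof}[Proof of Proposition \ref{channels}]
Let $\phi=\phi'(x_j,x_k)\check\varphi(x_l)$, with $\varphi\in C_c^\infty(\R^3\setminus\mathscr C_l)$. Such vectors are total. For $b\ne a$,
\[
\|\rho_be^{-itH_a}\phi\|+\|\rho_be^{-itH_0}\phi\|\lesssim k_\varphi(-t)\|\phi'\| .
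\]
By Cook's criterion $\Omega_a$ and $\Omega^b$ exist. Take a countable total family of such vectors with compact Fourier support. By Fubini's theorem Cook's integrals are finite in almost every fiber, so the limits also exist for almost every $Q$. Likewise $\Omega^a$ exists for almost every $(Q,\eta)$.

The function $k_\varphi$ is Lipschitz and integrable, so it tends to $0$. Hence $\Pi_a\Omega^a=0$. Conversely, in each fiber the vectors $(1-\Pi_a)f(H_a)\rho_a\phi$ with $f\in C_c^\infty(\R\setminus\tau)$ are total in $\Ran(1-\Pi_a)$, because $H_a$ has no eigenvalue on that space. By \eqref{decay} and Cook's criterion, $e^{itH_0}e^{-itH_a}(1-\Pi_a)$ converges strongly. Thus $\Ran\Omega^a=\Ran(1-\Pi_a)$.

If particle $l$ is free, we use $J_l(t)e^{-itK}=e^{-itK}F_l(t)$ for $K=H_0,H_{a_l}$, together with the strong convergence of $F_l(t)$ and $F_l(t)^*$ to $1$.

Suppose that particle $l$ is not free. Up to an arbitrarily small error, uniformly in $t$, the wave is then localized in $P_l$, and in $x_l-x_m$ for some $m\ne l$. Localization in $P_l$ follows from conservation of energy. Localization in space follows from Assumption \ref{A3} for a bound pair. For $\Ran(1-P_{sc})$ it follows from precompactness of the orbit in each fiber and dominated convergence. It remains to show that, for $\varphi\in C_c^\infty(\R^3)$,
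\[
\|F_l(t)e^{it\omega_l(P_l)}\varphi(P_l)\jb{x_l-x_m}^{-5}\|\to0 .
\]
This function of $t$ is Lipschitz on $[1,\infty)$, and it is integrable by Assumption \ref{A2}. So it tends to $0$.
\end{proof}

\section{Proof of Proposition \ref{core} and forward/backward waves}
\subsection{Reduction to two lemmas}\label{reduction}
We work in a fixed fiber. Let $\J,f,\tilde f$ be as in Assumption \ref{A5}(b), let $\psi=\one_\J(H)\psi$, and put
\[
\psi(t)=e^{-itH}\psi,\qquad u(t)=\Big(1-\sum_a\Pi_a\Big)\psi(t).
\]
Since $[H,\Pi_a]=[W_a,\Pi_a]$,
\begin{equation}\label{equ}
i\partial_tu=H_0u+\sum_a\rho_ag_a,\qquad g_a=V_a\rho_a^{-1}u+\rho_a^{-1}[W_a,\Pi_a]\psi(t)\in L^\infty(\R;\Hi).
\end{equation}
Define
\[
\G=(L^2\cap L^\infty)(\R;\Hi)+L^\infty(\R;\Hi_{3/4}).
\]

\begin{lemma}\label{source}
Each $g_a$ belongs to $\G$.
\end{lemma}

Call a function $w(t)$ \emph{tight} if $\lim_{R\to\infty}\limsup_{t\to+\infty}\|\one(|x|>R)w(t)\|=0$. In the next lemma $\Hi_\sigma$ and $\G$ are formed on $\R^n$, and functions may take values in a Hilbert space.

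\begin{lemma}\label{tight}
Let $E\in W^{2,\infty}_{loc}(\R^n)$ be real, and let $\chi\in W^{2,\infty}$ have compact support on which $\nabla E\ne0$. Let $w$ be bounded in $\Hi$, with Fourier support in $\supp\chi$, and let
\[
i\partial_tw=E(p)w+\chi(p)\Big(g_0+\sum_bT_bg_b\Big),\qquad g_0\in L^\infty(\R;\Hi_2),\quad g_b\in\G .
\]
Suppose that each of the finitely many $T_b$ is bounded on $\Hi$ and on $\Hi_2$, and that
\begin{equation}\label{dual}
\Big\|\int e^{isE(p)}\chi(p)T_bG(s)\,ds\Big\|\lesssim\|G\|_{L^2(\R;\Hi)} .
\end{equation}
If $e^{itE(p)}w(t)\to0$ weakly, then $w$ is tight.
\end{lemma}

These lemmas are proved in Sections \ref{sec5} and \ref{sec6}. We also need a formula for the part of $u$ off the energy shell. Take $\varphi\in C_c^\infty$ equal to $1$ on $\J$ and supported away from $\supp(1-\tilde f)$. Put
\[
m_s(E)=\frac{1-\tilde f(E)}{2\pi}\int\frac{e^{is\lambda}\varphi(\lambda)}{\lambda-E}\,d\lambda .
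\]
Then $m_s=(1-\tilde f)\cdot O(\jb s^{-2})$ and $\jb E|m_s|+\jb E^2|m_s'|\lesssim\jb s^{-2}$. The function $u$ is a superposition of $e^{-it\lambda}$ with $\lambda\in\J$. Dividing \eqref{equ} by $\lambda-H_0$ gives
\begin{equation}\label{elliptic}
(1-\tilde f(H_0))u(t)=\sum_b\int m_s(H_0)\rho_bg_b(t+s)\,ds .
\end{equation}

\begin{proof}[Proof of Proposition \ref{core}]
The wave operators are decomposable and intertwining, and $\tau$ is finite. So it suffices to consider, in one fiber, a vector $\psi=\one_\J(H)\psi$ in the continuous subspace that is orthogonal to every $\Ran\Omega_a$. Then $e^{itH_a}\psi(t)$ and $e^{itH_0}\psi(t)$ tend weakly to $0$. So does $e^{itH_0}u(t)$, because $\Pi_a\Omega^a=0$. Write
\[
\psi(t)=\tilde f(H_0)u+(1-\tilde f(H_0))u+\sum_{a,d}f(H_a)\Pi_{a,d}\psi(t)+\sum_a\Pi_a(1-f(H_a))\psi(t).
\]
Each of the four terms is tight.
\begin{enumerate}
\item Apply Lemma \ref{tight} with $E=h$, $\chi=\tilde f(h)$ and $T_b=\rho_b$. Condition \eqref{dual} is dual to \eqref{smooth}, and $g_b\in\G$ by Lemma \ref{source}.
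\item Use \eqref{elliptic} and Lemma \ref{source}. The contribution of the $L^2$ part of $g_b$ tends to $0$. The other part is tight by dominated convergence, since $m_s(H_0)\jb x^{-3/4}$ is compact.
\item View $f(H_a)\Pi_{a,d}\psi(t)$ as a function of $y$ with values in $L^2(\R^3_\xi)$. Apply Lemma \ref{tight} with $E=E_{a,d}$, $\chi=f(E_{a,d})$, $g_0=\Pi_{a,d}W_a\psi(t)$ and no $T_b$. Lemma \ref{bound} supplies the hypotheses on $E$ and $g_0$. This gives tightness in $y$, and Assumption \ref{A3} gives it in $\xi$.
\item This term is bounded in $\Hi_2$, by \eqref{cutoffs} and Lemma \ref{bound}.
\end{enumerate}
The RAGE theorem \cite{R,AG} states that if $K$ is bounded, $K(H+i)^{-1}$ is compact and $\psi$ lies in the continuous subspace, then $T^{-1}\int_0^T\|K\psi(t)\|^2dt\to0$. It applies to $K=\one(|x|\le R)$, since $h\to\infty$ at infinity. Together with tightness, this forces $\psi=0$.
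\end{proof}

\subsection{Estimates for the free flow}
Let $\Sigma=\{p:h(p)\notin\tau\}$. The following lemma is trivial when the $\omega_j$ have positive definite Hessians. It is the only place where \eqref{slow} is used.

\begin{lemma}\label{Morse}
At every point of $\Sigma$ where $v_j=v_k$, the Hessian $\nabla_q^2h$ is invertible.
\end{lemma}
\begin{proof}
Let $(q_0,\eta_0)$ be such a point and $E_0$ its energy. Take a function $f\in C_c^\infty(\R\setminus\tau)$ equal to $1$ near $E_0$. For almost every $\eta$ near $\eta_0$, the bounds \eqref{decay}--\eqref{slow} hold on $L^2(\R^3_\xi)$ with uniform constants. There $H_0$ becomes $e(q)=h(q,\eta)$, and $H_a$ becomes $\mathfrak h=e+V_a$. The eigenvalues of $\mathfrak h$ stay away from $E_0$ by Assumption \ref{A3}. Write $\rho=\rho_a$, and for $\operatorname{Im}z<0$ put
\[
T(z)=1-\rho(\mathfrak h-z)^{-1}V_a\rho^{-1},\qquad\text{so that}\qquad T(z)^{-1}=1+\rho(e-z)^{-1}V_a\rho^{-1}.
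\]
By \eqref{decay}, $T$ is bounded and uniformly H\"older continuous of order $\frac12$ near $E_0$. Kato's criterion \cite{K} turns \eqref{smooth} into $\|\rho\one_I(e)f(e)\|^2\lesssim|I|$ for all intervals $I$. A dyadic sum then gives $\|T(E_0-i\epsilon)^{-1}\|\lesssim\log(1/\epsilon)$.

Thus $u_0=T(E_0-i\epsilon)\rho e^{iq_0\cdot\xi}$ has norm $\gtrsim1/\log(1/\epsilon)$. For $(q,\eta)$ close enough to $(q_0,\eta_0)$ and $0<\epsilon'\le\epsilon$, the vector $T(e(q)-i\epsilon')\rho e^{iq\cdot\xi}$ is within $C\epsilon^{1/2}$ of $u_0$. Fix $\epsilon$ so small that this is less than $\|u_0\|/2$. Let $\hat\phi=\one_B$, with $B$ close to $q_0$. The Abel limit of Cook's formula is
\[
\rho\Omega^a\phi=(2\pi)^{-3/2}\lim_{\epsilon'\downarrow0}\int_BT(e(q)-i\epsilon')\rho e^{iq\cdot\xi}\,dq ,
\]
so $\|\rho\Omega^a\phi\|\gtrsim|B|$. If $|\nabla e|\le\delta$ on $B$, then \eqref{slow} now gives $|B|\lesssim\delta^3$.

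If the Hessian were singular, then $|\nabla_qh(\cdot,\eta_0)|\le\delta/2$ on a box $B$ about $q_0$ with sides $c\delta^{1/2},c\delta,c\delta$. For $\eta$ close to $\eta_0$ we would have $|\nabla e|\le\delta$ on $B$. This gives $\delta^{5/2}\lesssim\delta^3$, which is false for small $\delta$.
\end{proof}

\begin{lemma}\label{disp}
Let $\chi=\chi(p)\in W^{3,\infty}$ be supported in a compact set $\Sigma'\subset\Sigma$.

\emph{(a)} Let $z$ be a linear function of $x$ with $z(\nabla h)\ge3c>0$ on $\supp\chi$. Then, for $s\ge1$,
\[
\|\one(\pm z\ge-cs)\,e^{\pm isH_0}\chi\,\one(\pm z\le cs)\|\lesssim s^{-2}.
\]

\emph{(b)} If the pairs $a\ne b$ share particle $j$, and $v_j\ne0$ on $\supp\chi$, then $\|\rho_ae^{isH_0}\chi\rho_b\|\in L^1(\R)$.

\emph{(c)} With a constant independent of $\chi$ for fixed $\Sigma'$,
\[
\|\rho_ae^{isH_0}\chi\rho_a\|\lesssim\min\Big(\sup_\eta\|\chi\|_{L^1_q},\ \jb s^{-3/2}\sup_\eta\|\chi\|_{H^2_q}\Big).
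\]
\end{lemma}
\begin{proof}
(a) Take $z$ as a coordinate, with dual variable $\pi$, and fix the other momenta. The operator is convolution with $(2\pi)^{-1}\int e^{i\zeta\pi\pm ish}\chi\,d\pi$. We need this kernel only for $\pm\zeta\ge-2cs$, where the derivative of the phase has size $\gtrsim|\zeta|+s$. Three integrations by parts bound the kernel by $C(|\zeta|+s)^{-3}$. Now apply Young's inequality.

(b) Let $a=(jk)(l)$ and $b=(jl)(k)$. Since $\rho_b^{-1}\chi\rho_b$ is bounded, we may replace $\chi$ by $\varphi(p_j)$ with $\varphi$ as in \eqref{Linf}. The factor $e^{is\omega_l(p_l)}$ commutes with $\rho_a$, and $e^{is\omega_k(p_k)}$ commutes with $\rho_b$. This leaves $\jb\xi^{-2}e^{is\omega_j(p_j)}\varphi(p_j)\jb y^{-2}$. For fixed $\xi-y$ it is an integral operator on $\R^3$ of Hilbert--Schmidt norm $\lesssim k_\varphi(s)$.

(c) The first bound is a Hilbert--Schmidt estimate at fixed $\eta$. For the second, $H^2(\R^3)$ is an algebra, so $\|\rho_a^{-1}\chi\rho_a\|\lesssim\sup_\eta\|\chi\|_{H^2_q}$. It therefore suffices to treat a fixed smooth $\chi$ with small support, and $s\ge1$. If $v_j\ne v_k$ there, use (a) with $z$ a component of $\xi$. Otherwise $q\mapsto\nabla_qh$ is bi-Lipschitz there, by Lemma \ref{Morse}. The kernel is a multiple of $\int e^{is\Theta}\chi\,dq$, with $\Theta=h+q\cdot(\xi-\xi')/s$. Two integrations by parts with $(1-i\nabla\Theta\cdot\nabla)/(1+s|\nabla\Theta|^2)$ bound it by
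\[
C\int_{\supp\chi(\cdot,\eta)}\frac{(1+|\nabla\Theta|)^2}{(1+s|\nabla\Theta|^2)^2}\,dq\lesssim s^{-3/2}.
\]
The Hilbert--Schmidt estimate finishes the proof.
\end{proof}

\subsection{Forward/backward propagation waves}
For $a=(jk)(l)$, let $Z_a$ be the set of $p\in\Sigma$ at which $v_j=v_k$, $v_j=0$ or $v_k=0$.

\begin{lemma}\label{fb}
Fix $a$ and $p^0\in\Sigma$. There are a neighborhood $O$ of $p^0$ and indicator functions $F^\pm(x)$ with the following properties. We have $F^++F^-=1$, and $F^-=0$ if $p^0\notin Z_a$. For every $\chi\in W^{4,\infty}$ with compact support in $O$, and every pair $b$, the kernels
\[
K_b^\pm(s)=F^\pm\rho_ae^{isH_0}\chi\rho_b\qquad\text{satisfy}\qquad\int_0^\infty\|K_b^\pm(\pm s)\|_*\,ds<\infty .
\]
\end{lemma}
\begin{proof}
For $s\le1$ the kernels are uniformly quasi-local, so let $s\ge1$. Write $K=K_b^\pm(\pm s)$. We first show, for all $\chi\in W^{3,\infty}$ supported in $O$, that
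\begin{equation}\label{two}
\|K\|\in L^1(ds),\qquad\|K\one(|x|\le c's)\|\lesssim s^{-2}\quad\text{for some }c'>0 .
\end{equation}

Suppose $p^0\notin Z_a$. Take $F^+=1$, and take for $z$ a component of $\xi$ with $z(\nabla h)\ge3c$ on $O$. Lemma \ref{disp}(a) and the bound $\|\rho_a\one(z<-cs)\|\lesssim s^{-2}$ give the second part of \eqref{two}. The first part is Lemma \ref{disp}(b) or (c).

Suppose $p^0\in Z_a$. At $p^0$ the three velocities are not all equal, and at most one of them vanishes. So we can order the pair in such a way that $v_k\ne0$ and $v_l\ne v_j$. Take for $z$ a component of $y$ with $z(\nabla h)\ge3c$ on $O$, and put $F^+=\one(z\ge0)$. Lemma \ref{disp}(a) gives the second part of \eqref{two}. It also gives the first part for the pair $b=(jl)(k)$, because $\|\one(|z|>cs)\rho_b\|\lesssim s^{-2}$. For the other two pairs use Lemma \ref{disp}(b) and (c).

Now let $\chi\in W^{4,\infty}$. The commutator $[x,K]$ is the same kernel with $\chi$ replaced by $i\nabla\chi\mp s\chi\nabla h$. Put $M=(s^2+|x|^2)^{1/2}$. By \eqref{two},
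\[
\|MKM^{-1}\|\in L^1(ds),\qquad\|MK\one(|x|\le c's)\|\lesssim s^{-1}.
\]
Interpolation gives $\|M^{3/4}KM^{-3/4}\|\in L^1(ds)$. This controls the $\Hi_{3/4}$ norm of $K\one(|x|>c's)$, since $M\lesssim\jb x$ on that set. Finally, $\jb x^{3/4}\le s^{-1/4}M$, so the $\Hi_{3/4}$ norm of $K\one(|x|\le c's)$ is $O(s^{-5/4})$.
\end{proof}

\section{Proof of Lemma \ref{source}}\label{sec5}
We keep the notation of Section \ref{reduction}. Let $\equiv$ denote equality modulo $\G$, and let $g=(g_b)_b$. Write $w\prec\epsilon$ if $w\equiv\mathsf Kg$ for a linear operator $\mathsf K$ of norm at most $\epsilon$ on each of
\[
L^\infty(\R;\Hi),\qquad L^2(\R;\Hi),\qquad L^\infty(\R;\Hi_{3/4}).
\]
For example, $\int K(s)g_b(t+s)\,ds\prec\int\|K(s)\|_*\,ds$.

It suffices to prove that
\begin{equation}\label{goal}
\rho_au\prec\epsilon\qquad\text{for every pair $a$ and every }\epsilon>0 .
\end{equation}
Indeed, $g_a\equiv(V_a\rho_a^{-2})\rho_au$ by Lemma \ref{bound}. So \eqref{goal} gives $g=\mathsf Kg+g'$, where $g'\in\G$ and $\mathsf K$ has norm at most $\frac12$ on all three spaces. Since $g$ is bounded, $g=\sum_n\mathsf K^ng'\in\G$.

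\subsection{Dyadic localization}
The following device lets us check smallness in the unweighted norm alone. Let $\sum_{n\ge0}\beta_n(x)^2=1$ be a smooth dyadic partition, with $\jb x\sim2^n$ on $\supp\beta_n$. Put $A^\sharp=\sum_n\beta_nA\beta_n$. The supports have bounded overlap, so
\begin{equation}\label{sharp1}
\|A^\sharp\|_*\lesssim\|A\| .
\end{equation}
If $A$ is quasi-local, the Fourier representation of $\beta_n$ gives $\|[\beta_n,A]\|\lesssim2^{-n}$. Hence
\begin{equation}\label{sharp2}
A-A^\sharp=\sum_n\beta_n[\beta_n,A]:\ \Hi\to\Hi_{3/4}.
\end{equation}
So, modulo $\G$, a quasi-local $A$ acting on a bounded function of time may be replaced by $A^\sharp$.

\subsection{The free flow}
Put $w_\sigma(t)=\rho_ae^{i\sigma H_0}\tilde f(H_0)u(t)$. We claim that for each small $\delta>0$ there is $k_\delta\in L^1(0,\infty)$ such that, for all $\sigma\ge0$,
\begin{equation}\label{free}
w_\sigma\prec\epsilon_\delta(\sigma):=C\delta^{2/3}+\int_\sigma^\infty k_\delta(s)\,ds ,
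\end{equation}
where $C$ does not depend on $\delta$ or $\sigma$.

Let $u_\pm$ be weak limit points of $e^{itH_0}u(t)$ as $t\to\pm\infty$. For $\chi$ and $F^\pm$ as in Lemma \ref{fb}, Duhamel's formula for \eqref{equ} gives
\begin{equation}\label{duh}
F^\pm\rho_ae^{i\sigma H_0}\chi u(t)=F^\pm\rho_ae^{i(\sigma-t)H_0}\chi u_\pm+i\sum_b\int_\sigma^{\pm\infty}K_b^\pm(s)g_b(t+s-\sigma)\,ds .
\end{equation}
The first term on the right is in $\G$ by \eqref{smooth}.

Let $Z=Z_a\cap\supp\tilde f(h)$. Choose a smooth $\chi_\delta$ that equals $1$ near $Z$, is supported within $\delta$ of $Z$, and satisfies $|\partial^\nu\chi_\delta|\lesssim\delta^{-|\nu|}$. The function $(1-\chi_\delta)\tilde f(h)$ is a finite sum of functions $\chi$ for which $F^-=0$. By \eqref{duh} and Lemma \ref{fb}, these account for the term $\int_\sigma^\infty k_\delta$ in \eqref{free}.

Split $\chi_\delta\tilde f(h)$ by a finite partition of unity near $Z$, independent of $\delta$ and subordinate to the neighborhoods of Lemma \ref{fb}. Let $\chi$ be one of the pieces. For each $\eta$ its support in $q$ has measure $O(\delta^3)$, by Lemma \ref{Morse} and the finiteness of $\mathscr C_j$ and $\mathscr C_k$. So Lemma \ref{disp}(c) gives
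\begin{equation}\label{small}
\int_\R\|K_a^\pm(s)\|\,ds\lesssim\int_\R\min(\delta^3,\delta^{-1/2}|s|^{-3/2})\,ds\lesssim\delta^{2/3}.
\end{equation}
Add the two formulas \eqref{duh}. By Lemma \ref{fb} we can choose $s_0\ge\sigma$ so large that the part $|s|>s_0$ is $\prec\delta^{2/3}$. For $|s|\le s_0$, the terms with $b\ne a$ are in $\G$ by \eqref{gain}. In the remaining term we replace $K_a^\pm(s)$ by $K_a^\pm(s)^\sharp$. It is then $\prec C\delta^{2/3}$, by \eqref{sharp1} and \eqref{small}. This proves \eqref{free}.

For $\sigma$ in a bounded interval one $s_0$ serves throughout. The remainders in $\G$ are then uniformly bounded and measurable in $\sigma$, so \eqref{free} may be integrated over such an interval.

\subsection{The flow of one pair}
Let $B=\rho_a(1-\Pi_a)f(H_a)$, and let $S\ge1$. By Lemmas \ref{bound} and \ref{speed}, the operators $1-\Pi_a$ and $e^{isH_a}f(H_a)$ are quasi-local. Therefore
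\begin{equation}\label{chain}
\rho_au(t)\equiv\rho_a(1-\Pi_a)\psi(t)\equiv B\psi(t)\equiv Be^{iSH_a}\psi(t+S)\equiv Be^{iSH_a}u(t+S).
\end{equation}
Each step discards terms of the form \eqref{gain}. In the first and last steps they come from $\Pi_b\psi$ with $b\ne a$. In the second they come from \eqref{cutoffs}. In the third they come from the Duhamel term $i\int_0^SBe^{isH_a}W_a\psi(t+s)\,ds$.

Split $u=(1-\tilde f(H_0))u+\tilde f(H_0)u$ on the right of \eqref{chain}. For the first part use \eqref{elliptic}. The resulting kernel $Be^{iSH_a}m_s(H_0)\rho_b$ is quasi-local, with constant $C_S\jb s^{-2}$, by Lemma \ref{speed}. Its norm is $\lesssim S^{-3/2}\jb s^{-2}$, by \eqref{decay} and the first bound in \eqref{cutoffs}. By \eqref{sharp1} and \eqref{sharp2}, this part is $\prec CS^{-3/2}$.

For the second part, expand
\[
Be^{iSH_a}=Be^{iSH_0}+i\int_0^SA_\sigma e^{i(S-\sigma)H_0}\,d\sigma,\qquad A_\sigma=Be^{i\sigma H_a}V_a .
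\]
The operators $B$ and $A_\sigma$ are quasi-local. By \eqref{sharp2}, this part is equivalent to
\[
(B\rho_a^{-1})^\sharp w_S(t+S)+i\int_0^S(A_\sigma\rho_a^{-1})^\sharp w_{S-\sigma}(t+S)\,d\sigma .
\]
Here $B\rho_a^{-1}$ is bounded, by Assumptions \ref{A3} and \ref{A4} and the Fourier representation of $f$. Also $\|A_\sigma\rho_a^{-1}\|\lesssim\jb\sigma^{-3/2}$ by \eqref{decay}. Now \eqref{sharp1} and \eqref{free} give
\[
\rho_au\prec C\Big(S^{-3/2}+\epsilon_\delta(S)+\int_0^S\jb\sigma^{-3/2}\epsilon_\delta(S-\sigma)\,d\sigma\Big),
\]
with $C$ independent of $\delta$ and $S$. As $S\to\infty$, the right side tends to a fixed multiple of $\delta^{2/3}$. Taking $\delta$ small and then $S$ large proves \eqref{goal}. \qed

\section{Proof of Lemma \ref{tight}}\label{sec6}
By a partition of unity in $p$, and after reordering the coordinates, we may assume that $p=(p_1,p')\mapsto(E(p),p')$ is a $W^{2,\infty}$ diffeomorphism near $\supp\chi$. Define $\Phi$ by
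\[
\widehat{\Phi\phi}(E(p),p')=\hat\phi(p).
\]
Such a substitution preserves $L^2$ and $H^2$ locally. So $\Phi$ and its inverse, each composed with a smooth momentum cutoff, are bounded on $\Hi$ and on $\Hi_2$. They therefore preserve tightness, and it suffices to show that $\Phi w$ is tight. If $\mathbf e$ is the first unit vector, then
\[
(\Phi e^{isE}\phi)(x)=(\Phi\phi)(x+s\mathbf e).
\]
Let $\Gamma_\pm=\{|x|>R,\ \pm\mathbf e\cdot x\ge0\}$. On $\Gamma_\pm$ we have $|x\pm s\mathbf e|\ge(R+s)/2$ for $s\ge0$. Hence
\begin{equation}\label{transport}
\|\one_{\Gamma_\pm}\Phi e^{\pm isE}\chi\phi\|\lesssim(R+s)^{-2}\|\phi\|_{\Hi_2}.
\end{equation}

Put $G=g_0+\sum_bT_bg_b$. On $\Gamma_+$ and $\Gamma_-$ we use, respectively,
\begin{align*}
w(t)&=i\int_0^\infty e^{isE}\chi G(t+s)\,ds,\\
w(t)&=e^{-i(t-t_0)E}w(t_0)-i\int_0^{t-t_0}e^{-isE}\chi G(t-s)\,ds .
\end{align*}
The first formula holds weakly, by the hypothesis on $e^{itE}w(t)$. After applying $\Phi$, the initial term in the second is a fixed function translated by $(t-t_0)\mathbf e$. So it tends to $0$ on $\Gamma_-$.

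By \eqref{transport}, the term $g_0$ contributes $O(R^{-1})$. Write $g_b=g_b'+g_b''$, with $g_b'\in L^2(\R;\Hi)$ and $g_b''\in L^\infty(\R;\Hi_{3/4})$. By \eqref{dual}, the term $g_b'$ contributes $O(\|g_b'\|_{L^2(t_0,\infty)})$. Split $g_b''(t\pm s)$ at $|x|=(R+s)^{3/4}$.
\begin{itemize}
\item The outer part has norm $\lesssim(R+s)^{-9/16}$ in $\Hi$. By \eqref{dual} it contributes $O(R^{-1/16})$.
\item The inner part has norm $\lesssim(R+s)^{15/16}$ in $\Hi_2$. By \eqref{transport} it also contributes $O(R^{-1/16})$.
\end{itemize}
Letting first $t$ and then $t_0$ tend to infinity, we obtain
\[
\limsup_{t\to\infty}\|\one(|x|>R)\Phi w(t)\|\lesssim R^{-1/16}.
\]
This proves Lemma \ref{tight}, and completes the proof of Theorem \ref{main}. \qed

\end{document}
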